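\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\intF}{\mathring{F}}
\newcommand{\intP}{\mathring{P}}

\begin{document}

\title{A short proof of Guillemin's formula for singular toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Burns--Guillemin--Lerman formulas for K\"ahler potentials
on singular toric varieties by taking the real part and the exterior
derivative of one explicit $(1,0)$-form.
\end{abstract}
\maketitle

\section{Introduction}

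Fix a torus $G=\fg/2\pi\Z_G$, nonzero lattice vectors
$u_1,\dots,u_N\in\Z_G$ spanning $\fg$, and real numbers
$\lambda_1,\dots,\lambda_N$. Regard each $u_j$ as a linear function on
$\fg^*$, and put
\[
\ell_j=u_j-\lambda_j,\qquad
P=\{\eta\in\fg^*\mid \ell_j(\eta)\geq 0,\quad 1\leq j\leq N\}.
\]
\emph{Our only assumption on $P$ is that its interior $\intP$ is
non-empty.} In particular, $P$ may be unbounded and need not be simple.

Delzant's construction \cite{D} attaches to these data a possibly
singular K\"ahler quotient $M_P$ of $\C^N$, with a moment map
$\phi:M_P\to\fg^*$ whose image is $P$. Over each open face of $P$ lies a
smooth K\"ahler manifold. Burns, Guillemin and Lerman \cite{BGL} proved
that over $\intP$ the K\"ahler form is
\begin{equation}\label{main}
\omega=\ii\,\partial\bar\partial\,\phi^*\Big(\sum_{j=1}^N
\big(\lambda_j\log(u_j-\lambda_j)+u_j\big)\Big).
\end{equation}
They also found the corresponding formulas for the other faces and for
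quotients of $\C P^N$. This note gives a short proof of all of these
results.

For compact manifolds \eqref{main} is due to Guillemin \cite{G}, and for
compact orbifolds to Abreu \cite{Ab}. The earlier proofs follow two
routes. The first computes a dual potential on $\intP$ and then inverts
the Legendre transform. It is taken in \cite{G, Ab, BGL} and, in a
streamlined form, by Calderbank, David and Gauduchon \cite{CDG}; see also
\cite{Ap}. The second specializes a general formula for the potential of
a K\"ahler quotient, of a kind going back to \cite{HKLR}. Thus the
appendix of \cite{CDG} uses a theorem of Biquard and Gauduchon
\cite{BiG}. The simplest proof we know of, by Burns and Guillemin
\cite{BG}, uses a local version of that theorem. They identify the
reduced space with a quotient by the complexified group, trivialize the
resulting principal bundle, and use the chain rule to compare $\partial$
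before and after restriction to the moment level set.

Here we write down, on the quotient itself, the form
\[
\alpha=\sum_a x_a\,\frac{dw_a}{w_a},
\]
where the $x_a$ are the components of $\phi$ and the $w_a$ are invariant
Laurent monomials. It visibly has type $(1,0)$. The equations
$|z_j|^2=\ell_j$ of the level set give $\alpha+\bar\alpha=dh$ and
$d\alpha=\ii\,\omega$, where $h$ is the function in \eqref{main}, and
this proves the formula. The only outside input is the construction of
the K\"ahler quotient by a free action. We need no Legendre transform,
no complexified group, and no theorem on the existence or reduction of
potentials. We do not even need to know that the $w_a$ are coordinates.

The ingredients have clear precedents. The identity $\partial h=\alpha$
expresses Guillemin's observation \cite{G} that the moment map is the
gradient of the potential in logarithmic coordinates. Restricting a
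primitive of the K\"ahler form to the level set, and correcting the
potential by logarithms, are both done in \cite[\S4]{BG}, which is the
closest earlier argument. Our contribution is the shortcut of starting
from $\alpha$; see Remark~\ref{rem}.

\section{Toric K\"ahler quotients and invariant monomials}

We first recall how a smooth K\"ahler quotient is defined
\cite{GS, HKLR}. Let a compact abelian Lie group $K$ act by holomorphic
isometries on a connected K\"ahler manifold $(X,\omega_X)$, with moment
map $\mu$. Suppose that all points have the same stabilizer $K_0$, and
let $Z=\mu^{-1}(\nu)$ be non-empty, so that $\mu-\nu$ is a moment map for
the free action of $K/K_0$. Then $Z$ is a submanifold and
$\pi:Z\to Z/K$ is a submersion. The orthogonal complement
$H_z\subset T_zZ$ of the orbit directions is a complex subspace of
$T_zX$. The quotient $Z/K$ is a K\"ahler manifold, whose form $\omega$
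and complex structure are defined by the conditions
\begin{equation}\label{def}
\pi^*\omega=\omega_X|_Z,\qquad
d\pi:H_z\xrightarrow{\ \simeq\ }T_{\pi(z)}(Z/K)\ \text{ is complex linear}.
\end{equation}
In particular, \emph{a $K$-invariant holomorphic function on $X$ induces
a holomorphic function on $Z/K$}, since its differential is complex
linear on each $H_z$.

To construct $M_P$, give $\C^N$ the form $\ii\sum dz_j\wedge d\bar z_j$
and the standard action of $\T^N$, with moment map
$(|z_1|^2,\dots,|z_N|^2)$. One reduces by the group
\[
K=\Big\{(e^{\ii s_1},\dots,e^{\ii s_N})\ \Big|\
s\in\R^N,\ \sum s_ju_j\in2\pi\Z_G\Big\}
\]
at the level determined by $-\lambda$. That is, $M_P=Z/K$, where $z\in Z$
if and only if $\sum s_j(|z_j|^2+\lambda_j)=0$ whenever $\sum s_ju_j=0$.
Since the $u_j$ span $\fg$, this says that there is a unique
$\eta\in\fg^*$ with
\begin{equation}\label{level}
|z_j|^2=\ell_j(\eta),\qquad 1\leq j\leq N.
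\end{equation}
The point $\eta$ lies in $P$ and depends affinely on the $|z_j|^2$. The
moment map of $M_P$ is $\phi([z])=\eta$.

The relative interior $\intF$ of a face $F$ of $P$ is cut out by
conditions $\ell_j=0$ for $j\in I$ and $\ell_j>0$ for $j\notin I$. For
$F=P$ the index set $I$ is empty. Put
\[
X_I=\{z\in\C^N\mid z_j=0\Leftrightarrow j\in I\},\qquad Z_F=Z\cap X_I .
\]
By \eqref{level}, $\phi^{-1}(\intF)=Z_F/K$. All points of
$X_I\simeq(\C^\times)^{N-|I|}$ have the same stabilizer, so \eqref{def}
makes $\phi^{-1}(\intF)$ a K\"ahler manifold, however singular $M_P$ may
be. Its K\"ahler form $\omega_F$ is the one computed in \cite{BGL}. We
write $\pi:Z_F\to\phi^{-1}(\intF)$ for the projection and
$\Z_G^*\subset\fg^*$ for the dual lattice.

\begin{lemma}\label{monomial}
Suppose that $m\in\Z_G^*$ satisfies $\langle m,u_i\rangle=0$ for all
$i\in I$. Then the monomial $\prod_{j\notin I}z_j^{\langle m,u_j\rangle}$
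induces a nowhere zero holomorphic function $w$ on $\phi^{-1}(\intF)$,
and
\begin{equation}\label{dlog}
\pi^*\frac{dw}{w}=\sum_{j\notin I}\langle m,u_j\rangle\frac{dz_j}{z_j}.
\end{equation}
\end{lemma}

\begin{proof}
The monomial is holomorphic and nowhere zero on $X_I$. It is invariant,
because an element of $K$ multiplies it by
$\exp(\ii\,\langle m,\sum_{j=1}^N s_ju_j\rangle)=1$. Taking its
logarithmic derivative along $Z_F$ gives \eqref{dlog}.
\end{proof}

\section{From a $(1,0)$-form to a K\"ahler potential}

The following computation serves for every case of the formula.

\begin{lemma}\label{key}
Let $\pi:Y\to M$ be a surjective submersion from a real submanifold
$Y\subset(\C^\times)^r$ to a complex manifold $M$, and let
$c_1,\dots,c_r\in\R$. Suppose that a $2$-form $\omega$, a function $h$
and a $(1,0)$-form $\alpha$ on $M$ satisfy, on $Y$,
\begin{gather*}
\pi^*\omega=\ii\sum dz_j\wedge d\bar z_j,\qquad
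\pi^*h=\sum\big(|z_j|^2-c_j\log|z_j|^2\big),\\
\pi^*\alpha=\sum\big(|z_j|^2-c_j\big)\frac{dz_j}{z_j}.
\end{gather*}
Then $\omega=\ii\,\partial\bar\partial h$.
\end{lemma}

\begin{proof}
From $\pi^*\alpha=\sum(\bar z_j\,dz_j-c_j\,dz_j/z_j)$ we read off
\[
\pi^*(\alpha+\bar\alpha)=\pi^*dh,\qquad
\pi^*d\alpha=\sum d\bar z_j\wedge dz_j=\ii\,\pi^*\omega .
\]
Pullback by $\pi$ is injective, so $\alpha+\bar\alpha=dh$ and
$d\alpha=\ii\,\omega$. As $\alpha$ has type $(1,0)$, the first equation
says that $\alpha=\partial h$. Hence
$\ii\,\partial\bar\partial h=-\ii\,d\partial h=-\ii\,d\alpha=\omega$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.4]{BGL}}]\label{interior}
Formula \eqref{main} holds on $\phi^{-1}(\intP)$.
\end{theorem}

\begin{proof}
Choose a basis $m_1,\dots,m_n$ of $\Z_G^*$ and write $\phi=\sum x_am_a$.
Let $w_a$ be the holomorphic function that Lemma~\ref{monomial} attaches
to $m_a$. Then $\alpha=\sum x_a\,dw_a/w_a$ has type $(1,0)$, and by
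\eqref{dlog} and \eqref{level},
\[
\pi^*\alpha=\sum_j\langle\phi\circ\pi,u_j\rangle\frac{dz_j}{z_j}
=\sum_j\big(|z_j|^2+\lambda_j\big)\frac{dz_j}{z_j}.
\]
By \eqref{def} and \eqref{level}, the other two hypotheses of
Lemma~\ref{key} hold with $Y=Z_P$, $c_j=-\lambda_j$ and
$h=\phi^*\sum(\ell_j+\lambda_j\log\ell_j)$. This $h$ differs from the
function in \eqref{main} by a constant.
\end{proof}

\begin{remark}\label{rem}
The function $\pi^*h$ is the restriction of a potential for the flat
metric whose $K$-moment map vanishes on $Z$. So Theorem~\ref{interior}
is an instance of the general principle that such potentials descend to
K\"ahler quotients \cite{Sj, BG, HS}. The work in that principle is to
show that $\partial$ is compatible with passing through the level set,
which is only a real submanifold. The proof above does not invoke the
principle. The type of $\alpha$ is evident on the quotient, and the only
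operations performed on the level set are $d$ and complex conjugation,
which commute with every pullback.
\end{remark}

\section{Potentials over the other faces}

For an arbitrary face $F$, with index set $I$, we only have to move the
origin. Take any point $\eta_0$ in the affine span of $F$. On
$\phi^{-1}(\intF)$ the map $\phi-\eta_0$ takes values in
\[
\fg_I^*=\{\eta\in\fg^*\mid\langle\eta,u_i\rangle=0\text{ for all }i\in I\}.
\]
This subspace is defined by integral equations, so it has a basis
$m_1,\dots,m_k$ consisting of elements of $\Z_G^*$. Write
$\phi-\eta_0=\sum x_am_a$, and let $w_a$ be the function attached to
$m_a$ by Lemma~\ref{monomial}. The $(1,0)$-form
$\alpha=\sum x_a\,dw_a/w_a$ satisfies
\begin{equation}\label{facealpha}
\pi^*\alpha
=\sum_{j\notin I}\langle\phi\circ\pi-\eta_0,u_j\rangle\frac{dz_j}{z_j}
=\sum_{j\notin I}\big(|z_j|^2-\ell_j(\eta_0)\big)\frac{dz_j}{z_j}.
\end{equation}
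Lemma~\ref{key}, with $Y=Z_F\subset X_I$ and $c_j=\ell_j(\eta_0)$, now
gives:

\begin{theorem}[{\cite[Theorems 5.1 and 5.2]{BGL}}]\label{faces}
For every face $F$ of $P$ and every $\eta_0$ in its affine span, the
K\"ahler form of $\phi^{-1}(\intF)$ is
\[
\omega_F=\ii\,\partial\bar\partial\,\phi^*\Big(\sum_{j\notin I}
\big(\ell_j-\ell_j(\eta_0)\log\ell_j\big)\Big).
\]
\end{theorem}

In the variable $\xi=\eta-\eta_0\in\fg_I^*$ the $j$th summand is, up to a
constant,
\[
\big(\lambda_j-u_j(\eta_0)\big)
\log\big(u_j(\xi)+u_j(\eta_0)-\lambda_j\big)+u_j(\xi).
\]
This is the expression in \cite[Theorem 5.2]{BGL}, and the case
$\eta_0=0$ gives \cite[Theorem 5.1]{BGL}.

\begin{example}
If $P$ is a cone, take $\eta_0$ to be a common zero of the $\ell_j$
(there is one when no inequality is redundant). All the logarithms drop
out, and the single function $\phi^*\sum_j\ell_j$ is a potential over
every face.
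\end{example}

\subsection{Quotients of projective space}

Suppose now that $P$ is compact, and choose $R>0$ with
$\sum_{j=1}^N\ell_j\leq R$ on $P$. View $\C P^N$ as the quotient of the
sphere $S=\{\sum_{j=0}^N|z_j|^2=R\}$ by the diagonal circle. With the
normalization of \cite{BGL}, the scaled Fubini--Study form $R\omega_{FS}$
pulls back to $\ii\sum_{j=0}^Ndz_j\wedge d\bar z_j$ on $S$. The torus
$\T^N$ acts on the last $N$ coordinates, with moment map
$[z]\mapsto(|z_1|^2,\dots,|z_N|^2)$ for $z\in S$. Reduce by $K$ at the
same level as before, and let $\phi$ now denote the moment map of this
quotient. Put
\[
u_0=-\sum_{j=1}^Nu_j,\qquad \lambda_0=-R-\sum_{j=1}^N\lambda_j,\qquad
\ell_0=u_0-\lambda_0=R-\sum_{j=1}^N\ell_j .
\]
The preimage in $S$ of the level set is then given by \eqref{level} with
$j$ running from $0$ to $N$.

Given a face $F$, let $I\subset\{0,\dots,N\}$ consist of the $j$ for
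which $\ell_j$ vanishes identically on $F$. The remaining $\ell_j$, being
affine and non-negative on $F$, are positive on $\intF$. Thus
$\phi^{-1}(\intF)$ is the K\"ahler quotient by $K$, in the sense of
\eqref{def}, of
\[
X_I'=\{[z]\in\C P^N\mid z_j=0\Leftrightarrow j\in I\}.
\]
Let $Y\subset S$ be the preimage of the level set in $X_I'$. The
composite projection $\pi:Y\to\phi^{-1}(\intF)$ is a surjective
submersion, and it pulls the reduced form back to
$\ii\sum_{j\notin I}dz_j\wedge d\bar z_j$.

For $m\in\Z_G^*\cap\fg_I^*$, the monomial
$\prod_{j\notin I}z_j^{\langle m,u_j\rangle}$ has degree
$\langle m,\sum_{j=0}^Nu_j\rangle=0$, so it is a holomorphic function on
$X_I'$. It is $K$-invariant as before, since $K$ fixes $z_0$. Hence
Lemma~\ref{monomial} and equation \eqref{facealpha} hold on $Y$, and
Lemma~\ref{key} yields the potential
$\phi^*\sum_{j\notin I}(\ell_j-\ell_j(\eta_0)\log\ell_j)$. Since
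$\sum_{j\notin I}\ell_j=R$ is constant on $F$, we arrive at:

\begin{theorem}\label{projective}
For every face $F$ of $P$ and every $\eta_0$ in its affine span, the
K\"ahler form that $(\C P^N,R\omega_{FS})$ induces on $\phi^{-1}(\intF)$
is
\[
\omega_F=-\ii\,\partial\bar\partial\,\phi^*\Big(
\sum_{j\in\{0,\dots,N\}\setminus I}\ell_j(\eta_0)\log\ell_j\Big).
\]
In particular, taking $F=P$ and $\eta_0=0$, the form on
$\phi^{-1}(\intP)$ is
\[
\ii\,\partial\bar\partial\,\phi^*\Big(
\sum_{j=1}^N\lambda_j\log(u_j-\lambda_j)
-\Big(R+\sum_{j=1}^N\lambda_j\Big)
\log\Big(R-\sum_{j=1}^N(u_j-\lambda_j)\Big)\Big).
\]
\end{theorem}

The second formula is \cite[Theorem 5.3]{BGL}. In the borderline case
where $\ell_0$ vanishes on all of $P$, its last term has coefficient zero
and is to be omitted.

\end{document}
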